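\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ctwo}{\mathcal C_2(\mathcal P)}
\newcommand{\Ktwo}{\mathcal K_2(\mathcal P)}
\newcommand{\DHred}{\mathcal{DH}^{\mathrm{red}}_t(\mathcal A)}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
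\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ue}{{\underline e}}
\newcommand{\bd}{\mathbf d}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Two-periodic complexes and the Leibniz rule]{Lie algebras of two-periodic projective complexes via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional $\bbC$-algebra of finite global dimension. Fang, Lan and Xiao identified the Lie algebra $\fg$ obtained at $t=-1$ from the motivic Bridgeland Hall algebra of $A$ with the Peng--Xiao Lie algebra $\tilde\fg$ of the homotopy category of two-periodic projective complexes. We give a short proof of this identification, including the Jacobi identity in $\tilde\fg$, for every such $A$. It rests on one product formula, the Leibniz rule and one orbit count. The definition of the classical limit needs a correction. The associative limit as originally defined is zero, and an example shows that no other associative form works in general, because commutators can acquire a scalar term. We take the limit coefficientwise and modulo scalars, which leaves the generators, the bracket formulas and the comparison map unchanged.
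\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Background}\

Ringel's Hall algebra \cite{Ringel} of a quiver produces the positive part of a quantum group. Two-periodic categories give access to the remaining part, in two ways. Peng and Xiao \cite{PX00} counted distinguished triangles in a two-periodic triangulated category over $\mathbb F_q$ and obtained a Lie algebra over $\bbZ/(q-1)$. Their proof was reworked by Hubery \cite{Hubery} and carried over to $\bbC$ by Xiao, Xu and Zhang \cite{XXZ}. Bridgeland \cite{Br13} counted short exact sequences of two-periodic projective complexes and obtained the whole quantum group.

For Dynkin quivers, Chen and Deng \cite{CD} recovered the simple Lie algebra from such complexes by means of Hall polynomials. Fang, Lan and Xiao \cite{FLX} compared the two constructions for an arbitrary $\bbC$-algebra of finite global dimension, using a motivic form of Bridgeland's algebra. Their comparison is the subject of this paper; section numbers in \cite{FLX}, and our comments on it, refer to the arXiv version. In related later work, Feng and Xu \cite{FX} realize enveloping algebras of Borcherds--Bozec algebras through motivic semi-derived Hall algebras, and Chen, Ding and Xu \cite{CDX} attach an associative Hall algebra to a Hom-finite triangulated category over a finite field.

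\subsection{Main result}\

Let $\cA$ be the category of finitely generated right $A$-modules, $\Ctwo$ the category of two-periodic projective complexes and $\Ktwo$ its homotopy category. Write $K(\cA)$ and $K_0$ for the Grothendieck groups of $\cA$ and $\Ktwo$. There are three statements, corresponding to Theorems 1.1--1.3 of \cite{FLX}.

\subsubsection{} The reduced motivic Bridgeland Hall algebra $\DHred$ is an algebra over $\bbC(t)$. It contains the elements
\begin{equation}\label{generators}
1_{[\cO/G_\ue]},\qquad \frac{b_\alpha-1}{-t-1},
\end{equation}
where $\cO$ is an invariant constructible set of indecomposable radical complexes, and $b_\alpha$ is the class of a contractible complex attached to $\alpha\in K(\cA)$. The space $\fg=\fn\oplus\fh$ is spanned by the classical limits of these two kinds of elements at $t=-1$.

The meaning of the limit requires care, and here we must depart from \cite{FLX}. Put $\bbC_{-1}=\bbC[t]_{(t+1)}$. In \cite[Definition 6.1]{FLX} the limit is $\cU/(t+1)\cU$ for a certain $\bbC_{-1}$-subalgebra $\cU$. We show in Section \ref{examples} that this quotient is zero, so the isomorphism theorem is false if that definition is read literally. We also give an algebra $A$ for which the theorem fails for \emph{every} subalgebra $\cU$ containing \eqref{generators}. The obstruction is a scalar term in a commutator.

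We therefore take as the definition the rules by which limits are computed in \cite[Sections 6.3 and 8]{FLX}, and we discard scalars. The coefficient of each nonzero radical complex is evaluated at $t=-1$, $b_\alpha=1$, and $(b_\alpha-1)/(-t-1)$ becomes $h_\alpha$. This limit $a\mapsto\overline a$ is defined on
\[
\cL=(t^2-1)^{-1}\cR\subset\DHred,
\]
where $\cR$ is the $\bbC_{-1}$-span of the families of complexes parametrized by varieties; see Definition \ref{limit}.

\begin{theorem}\label{T1}
The module $\cL$ contains the elements \eqref{generators} and is closed under commutators. The limit maps $\cL$ onto $\fg$, and the rule $[\overline a,\overline{a'}]=\overline{a*a'-a'*a}$ is a well-defined Lie bracket on $\fg$.
\end{theorem}

\subsubsection{} Let $\tilde\fn$ be the space of constructible functions supported on the indecomposable objects of $\Ktwo$, and let $\tilde\fh=\bbC\otimes_\bbZ K_0$. Euler characteristics of spaces of distinguished triangles define an antisymmetric bracket on $\tilde\fg=\tilde\fn\oplus\tilde\fh$, exactly as in \cite[Section 7]{FLX}. No classical limit is involved.

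\begin{theorem}\label{T2}
This bracket takes its values in $\tilde\fg$ and satisfies the Jacobi identity.
\end{theorem}

\subsubsection{} The functor $\Ctwo\to\Ktwo$ induces a linear map $\varphi_\fn:\fn\to\tilde\fn$, and the natural isomorphism $K(\cA)\cong K_0$ induces $\varphi_\fh:\fh\to\tilde\fh$.

\begin{theorem}\label{T3}
The Lie algebras $\fg$ and $\tilde\fg$ are isomorphic by means of $\varphi=\varphi_\fn\oplus\varphi_\fh$.
\end{theorem}

The idea is as follows. Put $q=t^2$. We parametrize extensions by chain maps rather than by extension classes. Up to a power of $-t$, the Hall product of two families is then their direct sum plus $(q-1)$ times another family. Hence $\cR$ is closed under $\{r,s\}=(r*s-s*r)/(q-1)$. The main observation is that $r\mapsto\overline{r/(q-1)}$ is a derivation with respect to a character of $\cR$. By the Leibniz rule and Fubini's theorem, the whole bracket is determined by a computation for two single indecomposable complexes. On the triangulated side, one action of $\Aut(Z)$ on the triangles with middle term $Z$ gives all the structure constants.

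This replaces the stratification by the dimensions of $\Hom$ and $\Ext^1$ and the case analysis of \cite[Section 6.3]{FLX}, as well as the stabilizer computations of \cite[Sections 7.5 and 8]{FLX}. Ind-limits of moduli spaces and the octahedral axiom are not used.

Several ideas are borrowed. The subalgebra $\cR$ with its bracket is the two-periodic analogue of Bridgeland's algebra of regular elements \cite[Section 5]{Br12}, which builds on work of Joyce \cite{J07}. Linearizing a Poisson bracket at a point is the mechanism of Drinfeld's quantum duality principle; see \cite{Gav}. The torus argument for decomposable middle terms goes back to Riedtmann \cite{Ried}, and has counterparts for triangles in \cite{PX00,Hubery}. From \cite{FLX} we take the constructions, the idea of projecting a triangle to its connecting morphism, and the remark that the Jacobi identity can be transported along $\varphi$. We use no result proved there.

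\subsection{Assumption}\

The algebra $A\ne0$ is finite-dimensional over $\bbC$ and has finite global dimension. Its indecomposable projective modules are $P_i$, $i\in I$, and their classes $\hat P_i$ form a basis of $K(\cA)$. We write $\cP\subset\cA$ for the subcategory of projectives, $\langle-,-\rangle$ for the Euler form and $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. Finally, $v=-t$ and $q=v^2$.

\section{Categories of two-periodic projective complexes}

\subsection{The categories $\Ctwo$ and $\Ktwo$}\

A \emph{complex} $X$ consists of $X^1,X^0\in\cP$ and maps $d^j:X^j\to X^{j+1}$, $j\in\bbZ/2$, with $d^{j+1}d^j=0$. Put $\hat X=\hat X^0-\hat X^1\in K(\cA)$. The shift $X^*$ exchanges the two terms and negates $d$. We write $\cong$ for isomorphism in $\Ctwo$ and $\simeq$ for isomorphism in the triangulated category $\Ktwo$ \cite[Section 7]{PX97}. A complex is \emph{radical} if $d^j(X^j)\subset\rad X^{j+1}$ for both $j$. For $P\in\cP$, the complex $K_P$ has both terms $P$, with $d^1=1$ and $d^0=0$. It is contractible. The following facts are standard.

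\begin{lemma}\label{minimal}
{\rm(a)} Every complex is $X\cong X_r\oplus K_P\oplus K_Q^*$ with $X_r$ radical, and $X_r,P,Q$ are unique up to isomorphism. The tops of $P$ and $Q$ are the images of the maps induced by $d^1$ and $d^0$ on tops.

{\rm(b)} A homotopy equivalence between radical complexes is an isomorphism. A complex $X$ is indecomposable in $\Ktwo$ if and only if $X_r$ is indecomposable in $\Ctwo$, and then $\End_{\Ktwo}(X)$ is local.
\end{lemma}

\begin{proof}
(a) Suppose that $d^1$ is not radical. Then there are maps $\iota:P_i\to X^1$ and $p:X^0\to P_i$ with $pd^1\iota=1$. The chain maps $(\iota,d^1\iota):K_{P_i}\to X$ and $(pd^1,p):X\to K_{P_i}$ split off $K_{P_i}$. Treat $d^0$ in the same way and use induction. Uniqueness follows from the Krull--Schmidt theorem, and the last assertion can be read off from the decomposition.

(b) A null-homotopic endomorphism of a radical complex $X$ maps each term into its radical. Thus $\End_{\Ctwo}(X)\to\End_{\Ktwo}(X)$ is surjective with nilpotent kernel, which gives all the assertions.
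\end{proof}

In the notation of (a), put $\omega(X)=\hat P-\hat Q$. In either category, an object $Z$ whose indecomposable summands have multiplicities $m_1,\dots,m_k$ satisfies
\begin{equation}\label{aut}
\Aut(Z)\cong(\GL_{m_1}\times\dots\times\GL_{m_k})\ltimes U_Z,\qquad U_Z=1+\rad\End(Z),
\end{equation}
and $U_Z$ is unipotent.

For a chain map $f:X\to Y^*$, let $E_f$ be $X\oplus Y$ with differential $\left(\begin{smallmatrix}d_X&0\\-f&d_Y\end{smallmatrix}\right)$. It sits in a short exact sequence $0\to Y\to E_f\to X\to0$ and in a distinguished triangle $Y\to E_f\to X\xrightarrow{f}Y^*$. For $c\in\bbC^*$ and module maps $s^j:X^j\to Y^j$ we have an isomorphism
\begin{equation}\label{gauge}
\begin{pmatrix}1&0\\ s&c\end{pmatrix}:E_f\longrightarrow E_{cf+d_Ys-sd_X}.
\end{equation}
So $E_f$ keeps its isomorphism class when $f$ is rescaled or changed by a homotopy.

\subsection{Moduli spaces and Euler characteristic}\label{euler}\

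For $\ue=(e^1,e^0)\in\bbN I\times\bbN I$, put $P^j=\bigoplus_ie^j_iP_i$. Let $D_\ue$ be the variety of differentials on $(P^1,P^0)$, with the action of $G_\ue=\Aut(P^1)\times\Aut(P^0)$. The moduli stack of complexes is $\cN=\bigsqcup_\ue[D_\ue/G_\ue]$. (The atlas in \cite{FLX} also lets the module structures vary in their orbits; the stack is the same.) Let $D^\ind_\ue\subset D_\ue$ be the set of indecomposable radical complexes, and put
\[
\cI=\bigsqcup_\ue D^\ind_\ue/G_\ue .
\]
Let $M(\cI)$ be the space of constructible functions on $\cI$. It is spanned by the characteristic functions $1_\cO$ of the invariant constructible sets $\cO\subset D^\ind_\ue$. We write $1_X$ when $\cO$ is the orbit of $X$.

The sets and maps below are described by polynomial equations and quantifiers over finite-dimensional spaces of linear maps. They are therefore constructible by Chevalley's theorem, a map being called constructible if its graph is. For instance, indecomposability is the absence of nontrivial idempotents, and the graph of $X\mapsto X_r$ is given by the existence of an isomorphism as in Lemma \ref{minimal}(a).

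By Rosenlicht's theorem, the orbit set of a linear algebraic group on a constructible set can be cut into finitely many varieties. This defines its naive Euler characteristic $\chi$, and the integral $\int\theta=\sum_{c\neq0}c\,\chi(\theta^{-1}(c))$ of a constructible function. Vector-valued functions are integrated coordinatewise. We use \emph{Fubini's theorem} \cite[Theorem 4.9]{J06}: if $\pi:S\to S'$ is a constructible map of such sets and $\theta$ is constructible on $S$, then $s'\mapsto\int_{\pi^{-1}(s')}\theta$ is constructible and has integral $\int_S\theta$.

Homogeneous spaces of unipotent groups are affine spaces. So dividing by an action of a unipotent group does not change $\chi$. A variety with a free $\bbC^*$-action has $\chi=0$.

\section{Motivic form of Bridgeland's Hall algebra}

\subsection{Product of two families}\

Let $\Upsilon$ be the virtual Poincar\'e polynomial, extended to stacks with affine stabilizers as in \cite[Section 2]{J07}. We have $\Upsilon(\bbC)=q$, and $\Upsilon(V)|_{t=-1}=\chi(V)$ for a variety $V$. By \eqref{aut} and the formula $\Upsilon(\GL_m)=\prod_{k=0}^{m-1}(q^m-q^k)$, a complex $Z$ with $m$ indecomposable summands has
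\begin{equation}\label{order}
\Upsilon(\Aut Z)=(q-1)^m\cdot(\text{a unit of }\bbC_{-1}),
\end{equation}
and the unit is a power of $q$ when $m=1$.

The space $\cH$ is spanned over $\bbC(t)$ by the classes $[\cF\to\cN]$ of representable morphisms from stacks of finite type. These classes are additive under cutting $\cF$ into locally closed pieces, and replacing $\cF$ by a Zariski locally trivial fibration over it with fibre $F$ multiplies the class by $\Upsilon(F)$. The Hall product of $[\cF\to\cN]$ and $[\cF'\to\cN]$ is the stack of short exact sequences $0\to Y\to E\to X\to0$ with $X$ in $\cF$ and $Y$ in $\cF'$, mapped to $\cN$ by $E$. It is associative \cite[Theorem 5.2]{J07}. So is the twisted product $*$, obtained on homogeneous elements by multiplying it by $v^n$, where
\[
n=\dim\Hom_A(X^1,Y^1)+\dim\Hom_A(X^0,Y^0).
\]

A \emph{family} is a finite disjoint union of varieties $V$ with a morphism $x\mapsto X_x$ to some $D_\ue$. It has a class $[V]\in\cH$, and we write $\hat V$ for the common value of the $\hat X_x$. A single complex $X$ is a family over a point, with class $[X]$. The group $G_\ue$ is the unit group of a finite-dimensional algebra, so its torsors are Zariski locally trivial. Pulling back along $D_\ue\to[D_\ue/G_\ue]$ therefore multiplies a class by $\Upsilon(G_\ue)$. Hence families span $\cH$, and the characteristic stack function of an invariant constructible set $\cO\subset D_\ue$ is
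\[
1_{[\cO/G_\ue]}=\big[[\cO/G_\ue]\hookrightarrow\cN\big]=[\cO]/\Upsilon(G_\ue).
\]
For the orbit of $Z$ this is $\delta_{[Z]}=[Z]/\Upsilon(\Aut Z)$.

Let $V=(X_x)$ and $V'=(Y_y)$ be families. Write $V\oplus V'$ for the family $(X_x\oplus Y_y)$ over $V\times V'$. Let $\mathbb E(V,V')$ be the variety of triples $(x,y,f)$ with $f:X_x\to Y_y^*$ a chain map, carrying the family $E_f$. Fix linear coordinates on $\bigoplus_j\Hom_A(X^j,Y^{j+1})$, and let $\bbP(V,V')\subset\mathbb E(V,V')$ be the subfamily on which $f\ne0$ and the first nonzero coordinate of $f$ is $1$. Its fibre over $(x,y)$ is the projective space of $\Hom_{\Ctwo}(X_x,Y_y^*)$, cut into cells.

\begin{lemma}\label{product}
We have
\[
[V]*[V']=v^{-n}[\mathbb E(V,V')]=v^{-n}\big([V\oplus V']+(q-1)[\bbP(V,V')]\big).
\]
\end{lemma}

\begin{proof}
The terms of $X_x$ are projective, so a sequence $0\to Y_y\to E\to X_x\to0$ splits in each degree. The degreewise splittings form a torsor under the vector group $\bigoplus_j\Hom_A(X^j,Y^j)\cong\bbC^n$, and a sequence together with such a splitting is the same as a point of $\mathbb E(V,V')$. This remains true over any affine base. Thus $\mathbb E(V,V')$ is a $\bbC^n$-torsor over the stack of sequences, whose class is therefore $q^{-n}[\mathbb E(V,V')]$. Multiplying by $v^n$ gives the first equality.

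The locus $f=0$ is $V\oplus V'$. Its complement is piecewise $\bbC^*\times\bbP(V,V')$, and by \eqref{gauge} the family on it is isomorphic to the pullback from the second factor.
\end{proof}

\subsection{The reduced algebra}\

Put $b_P=[K_P]$ and $b_P^*=[K_P^*]$. For every complex $Y$ we have
\[
\Hom_{\Ctwo}(K_P,Y)=\Hom_A(P,Y^1),\qquad\Hom_{\Ctwo}(Y,K_P)=\Hom_A(Y^0,P).
\]
A fixed contraction of $K_P$ gives a null-homotopy of each of these chain maps, depending linearly on the map. So \eqref{gauge} and the first equality in Lemma \ref{product} yield
\begin{equation}\label{bV}
b_P*[V]=v^{\langle\hat P,\hat V\rangle}[K_P\oplus V],\qquad [V]*b_P=v^{-\langle\hat V,\hat P\rangle}[K_P\oplus V].
\end{equation}
The same formulas hold for $b_P^*$ and $K_P^*$ with opposite exponents. In particular, $b_P*b_P^*$ is central and acts by adding the summand $K_P\oplus K_P^*$.

The algebra $\DHred$ is obtained from $(\cH,*)$ by inverting all $b_P,b_P^*$ and imposing $b_P*b_P^*=1$. The relations already make these elements invertible. Hence
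\begin{equation}\label{reduced}
\DHred=\cH\big/\operatorname{span}\{[K_P\oplus K_P^*\oplus V]-[V]\}.
\end{equation}
In this quotient the class of a contractible complex $X$ depends only on $\alpha=\omega(X)$, and is denoted by $b_\alpha$. By \eqref{bV},
\begin{equation}\label{commute}
b_\alpha*b_\beta=b_{\alpha+\beta},\qquad b_\alpha*[V]=v^{(\alpha,\hat V)}[V]*b_\alpha .
\end{equation}

Let $Z$ be a radical complex, possibly zero, and let $\alpha\in K(\cA)$. Send $[\cF\to\cN]$ to $\Upsilon$ of the locus in $\cF$ where $X_r\cong Z$ and $\omega(X)=\alpha$. This respects the relations of $\cH$ and those in \eqref{reduced}, so it defines a linear form
\[
c_{Z,\alpha}:\DHred\longrightarrow\bbC(t).
\]
For a given element, only finitely many $\alpha$ occur.

\section{Lie algebra arising from $\Ctwo$}

\subsection{Classical limit}\

Let $\cR\subset\DHred$ be the $\bbC_{-1}$-span of the classes of families. It is a subalgebra by Lemma \ref{product}. Put $\cL=(q-1)^{-1}\cR$ and $\fh=\bbC\otimes_\bbZ K(\cA)$, and write $h_\alpha=1\otimes\alpha$.

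Let $a\in\cL$. For a radical complex $Z\neq0$, the coefficient of $\delta_{[Z]}$ in $a$, with contractible summands disregarded, is
\[
a(Z)=\Upsilon(\Aut Z)\sum_\alpha c_{Z,\alpha}(a).
\]
By \eqref{order} it lies in $\bbC_{-1}$, and it vanishes at $t=-1$ if $Z$ is decomposable. The contractible part $\sum_\alpha c_{0,\alpha}(a)b_\alpha$ of $a$ differs by a scalar from $\sum_\alpha(v-1)c_{0,\alpha}(a)\frac{b_\alpha-1}{v-1}$, and here too the coefficients $(v-1)c_{0,\alpha}(a)$ lie in $\bbC_{-1}$.

\begin{definition}\label{limit}
The \emph{classical limit} of $a\in\cL$ is
\[
\overline a=\big(Z\mapsto a(Z)|_{t=-1}\big)+\sum_\alpha\big((v-1)c_{0,\alpha}(a)\big)\big|_{t=-1}\,h_\alpha .
\]
\end{definition}

For $r\in\cR$, put
\[
\sigma(r)=\overline{r/(q-1)},\qquad\varepsilon(r)=\sum_\alpha c_{0,\alpha}(r)|_{t=-1}.
\]
Both maps are $\bbC$-linear and vanish on $(t+1)\cR$. Since $\Upsilon$ specializes to $\chi$,
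\begin{equation}\label{integral}
\varepsilon[V]=\int_{x\in V}\varepsilon[X_x],\qquad\sigma[V]=\int_{x\in V}\sigma[X_x],
\end{equation}
and by \eqref{order} the values on a single complex are
\begin{equation}\label{values}
(\varepsilon[X],\sigma[X])=
\begin{cases}
(1,\ \frac12h_{\omega(X)})&\text{if }X_r=0,\\
(0,\ 1_{X_r})&\text{if $X_r$ is indecomposable},\\
(0,\ 0)&\text{otherwise}.
\end{cases}
\end{equation}
In particular $\overline a\in M(\cI)\oplus\fh$ for all $a\in\cL$, by Fubini's theorem.

\begin{lemma}\label{gens}
The elements $\frac{b_\alpha-1}{v-1}$ and $1_{[\cO/G_\ue]}$, for $\cO\subset D^\ind_\ue$ invariant and constructible, lie in $\cL$. Their limits are $h_\alpha$ and $1_\cO$.
\end{lemma}

\begin{proof}
The assertion about $b_\alpha$ is immediate. For $a=1_{[\cO/G_\ue]}$, the number $c_{Z,\alpha}(a)$ is $\Upsilon(\Aut Z)^{-1}$ if $Z\in\cO$ and $\alpha=0$, and is zero otherwise. So we only have to show that $a\in\cL$.

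Decompose $P^1$ and $P^0$ into indecomposable modules, $m$ in total. Let $T\cong(\bbC^*)^{m-1}$ be the subgroup of $G_\ue$ which rescales all these summands except the first. A diagonalizable automorphism of an indecomposable complex is a scalar, so $T$ acts freely on $\cO$.

Choose coordinates on $\bigoplus_j\Hom_A(P^j,P^{j+1})$ in which $T$ is diagonal, and cut this space into tori $S$ according to which coordinates are nonzero. If $S$ meets $\cO$, then $T$ acts on it through an embedding $T\hookrightarrow S$. A subtorus has a complement, so $S=T\times S'$ and $\cO\cap S=T\times(\cO\cap S')$. Hence $[\cO]=(q-1)^{m-1}[V]$, where $V=\bigsqcup_S(\cO\cap S')$. Finally, $\Upsilon(G_\ue)$ is $(q-1)^m$ times a unit, by \eqref{order} for the zero differential. Thus $a$ is a unit times $[V]/(q-1)$.
\end{proof}

The span of the limits of the elements \eqref{generators} is therefore
\[
\fg=\fn\oplus\fh,\qquad\fn=M(\cI),
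\]
and the limit maps $\cL$ onto $\fg$.

\subsection{Lie algebra $\fg$}\

For $X,Y,Z\in\cI$, put
\[
g^Z_{XY}=\chi\{f\in\bbP(X,Y)\mid(E_f)_r\cong Z\}.
\]
By Fubini's theorem this is a constructible function of $(X,Y,Z)$ when $X$ and $Y$ range over constructible sets. Define an antisymmetric bilinear operation on $\fg$ by
\begin{equation}\label{bracket}
\begin{aligned}
{}[\theta,\theta']&=\Big(Z\mapsto\int_{X,Y\in\cI}\theta(X)\theta'(Y)(g^Z_{XY}-g^Z_{YX})\Big)-\int_{X\in\cI}\theta(X)\theta'(X^*)\,h_{\hat X},\\
[h_\alpha,\theta]&=\big(Z\mapsto(\alpha,\hat Z)\theta(Z)\big),\qquad[h_\alpha,h_\beta]=0,
\end{aligned}
\end{equation}
where $\theta,\theta'\in\fn$. We prove Theorem \ref{T1} by showing that the commutator induces this operation.

\begin{proof}[Proof of Theorem \ref{T1}]
For $r,s\in\cR$ put $\{r,s\}=(r*s-s*r)/(q-1)$. Let $n,n'$ be the exponents in Lemma \ref{product} for $(V,V')$ and $(V',V)$. Then
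\begin{equation}\label{poisson}
\{[V],[V']\}=\frac{v^{-n}-v^{-n'}}{q-1}[V\oplus V']+v^{-n}[\bbP(V,V')]-v^{-n'}[\bbP(V',V)]\in\cR.
\end{equation}
The commutator of $r/(q-1)$ and $s/(q-1)$ is $\{r,s\}/(q-1)$, so $\cL$ is closed under commutators. Consider the antisymmetric maps
\[
\Delta_0(r,s)=\varepsilon\{r,s\},\qquad\Delta_1(r,s)=\sigma\{r,s\}-[\sigma(r),\sigma(s)],
\]
where the last bracket is \eqref{bracket}. They depend only on $r$ and $s$ modulo $(t+1)\cR$, and we write $\equiv$ for this congruence. We claim that both maps vanish. This proves the theorem, since $\Delta_1=0$ says that the surjection $\cL\to\fg$ carries the commutator to \eqref{bracket}.

\textbf{Step 1. Families.} By \eqref{integral}, \eqref{bracket}, \eqref{poisson} and Fubini's theorem,
\[
\Delta_i([V],[V'])=\int_{(x,y)\in V\times V'}\Delta_i([X_x],[Y_y]),\qquad i=0,1.
\]
So it suffices to treat pairs of single complexes.

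\textbf{Step 2. Indecomposable complexes.} Let $X,Y$ be indecomposable in $\Ctwo$. Each is contractible or radical. If $X$ is contractible, then $[X]=b_\alpha$ with $\alpha=\omega(X)$, and \eqref{commute} gives
\[
\{[X],[Y]\}\equiv\tfrac12(\alpha,\hat Y)[X\oplus Y].
\]
If $Y$ is contractible too, then $\hat Y=0$ and all terms of $\Delta_0,\Delta_1$ vanish. If $Y$ is radical, then $\varepsilon$ sends the right side to $0$, and $\sigma$ sends it to $\frac12(\alpha,\hat Y)1_Y=[\frac12h_\alpha,1_Y]$, as required.

By antisymmetry it remains to take $X$ and $Y$ radical. Both $\varepsilon$ and $\sigma$ kill the first term of \eqref{poisson}. By Lemma \ref{minimal}(b), $E_f$ is contractible exactly when $f:X\to Y^*$ is an isomorphism. In that case $\omega(E_f)=\hat X^1-\hat X^0=-\hat X$, by Lemma \ref{minimal}(a). The isomorphisms modulo scalars form the affine space $U_X$ if $Y\cong X^*$, and there are none otherwise. Writing $\delta=1$ in the first case and $\delta=0$ in the second, we get
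\[
\varepsilon[\bbP(X,Y)]=\delta,\qquad\sigma[\bbP(X,Y)]=(Z\mapsto g^Z_{XY})-\tfrac12\delta\,h_{\hat X}.
\]
Subtract the same formulas for $(Y,X)$, noting that $\hat Y=-\hat X$ when $\delta=1$. The result is $\varepsilon\{[X],[Y]\}=0$ and $\sigma\{[X],[Y]\}=[1_X,1_Y]$.

\textbf{Step 3. Direct sums.} Lemma \ref{product} gives $[V]*[V']\equiv[V\oplus V']$. It follows that
\begin{equation}\label{derivation}
\varepsilon(r*s)=\varepsilon(r)\varepsilon(s),\qquad\sigma(r*s)=\varepsilon(r)\sigma(s)+\varepsilon(s)\sigma(r).
\end{equation}
Indeed, by \eqref{integral} this need only be checked on single complexes, where it is clear from \eqref{values}. Applying $\varepsilon$ to the Leibniz rule $\{r*r',s\}=r*\{r',s\}+\{r,s\}*r'$, we obtain the case $i=0$ of
\begin{equation}\label{leibniz}
\Delta_i(r*r',s)=\varepsilon(r)\Delta_i(r',s)+\varepsilon(r')\Delta_i(r,s).
\end{equation}
The class of any complex is congruent to the product of the classes of its indecomposable summands. So \eqref{leibniz}, antisymmetry and Step 2 show that $\Delta_0$ vanishes on all pairs of complexes, and $\Delta_0=0$ by Step 1.

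Now apply $\sigma$ to the Leibniz rule. Since $\varepsilon$ kills all brackets, \eqref{derivation} gives \eqref{leibniz} for $i=1$. The same reasoning then shows that $\Delta_1=0$.
\end{proof}

\section{Lie algebra arising from $\Ktwo$}

In this section, morphisms and automorphism groups are those of $\Ktwo$.

\subsection{Convolution and the bracket}\label{triangulated}\

The space $\tilde\fn$ of \cite[Section 7]{FLX} is spanned by the characteristic functions of those sets of indecomposable objects of $\Ktwo$ that are represented by a constructible set of complexes with fixed terms. By Lemma \ref{minimal}, the functor $\Ctwo\to\Ktwo$ maps $\cI$ bijectively onto the set of isomorphism classes of indecomposable objects. As $X\mapsto X_r$ is constructible, transport along this bijection is a linear isomorphism
\[
\varphi_\fn:\fn\longrightarrow\tilde\fn.
\]
We use it to regard elements of $\tilde\fn$ as functions on $\cI$.

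For $X,Y\in\cI$ and any object $Z$, let $W(X,Y;Z)$ be the set of distinguished triangles $Y\xrightarrow{i}Z\xrightarrow{p}X\xrightarrow{f}Y^*$. The group $\Aut X\times\Aut Y$ acts on it by transport of structure. Put
\[
F^Z_{XY}=\chi\big(W(X,Y;Z)/(\Aut X\times\Aut Y)\big),\qquad(\theta*\theta')(Z)=\int_{X,Y\in\cI}\theta(X)\theta'(Y)F^Z_{XY}.
\]
In \cite{FLX}, $(1_\cO*1_{\cO'})(Z)$ is the Euler characteristic of the orbit set of all triangles with middle term $Z$ and ends $X\in\cO$, $Y\in\cO'$. This is the same number, by Fubini's theorem for the projection to $\cI\times\cI$ and Lemma \ref{minimal}(b).

Let $\bd(X)\in K_0$ be the class of $X$, and put $\tilde h_\bd=1\otimes\bd\in\tilde\fh$. The symmetric form on $K_0$ is
\[
(\bd(X)\mid\bd(Y))=e(X,Y)+e(Y,X),\qquad e(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,Y^*).
\]
The antisymmetric bracket on $\tilde\fg=\tilde\fn\oplus\tilde\fh$ is defined by
\begin{equation}\label{bracket2}
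\begin{aligned}
{}[\theta,\theta']&=\theta*\theta'-\theta'*\theta-\int_{X\in\cI}\theta(X)\theta'(X^*)\,\tilde h_{\bd(X)},\\
[\tilde h_\bd,\theta]&=\big(Z\mapsto(\bd\mid\bd(Z))\,\theta(Z)\big),\qquad[\tilde h_\bd,\tilde h_{\bd'}]=0.
\end{aligned}
\end{equation}

\subsection{The structure constants}\

Write $\delta_{X,Y}=1$ if $X\simeq Y$, and $\delta_{X,Y}=0$ otherwise.

\begin{proposition}\label{constants}
For $X,Y\in\cI$ and any radical complex $Z$,
\[
F^Z_{XY}=
\begin{cases}
g^Z_{XY}&\text{if $Z$ is indecomposable},\\
\delta_{X,Y^*}&\text{if }Z=0,\\
1+\delta_{X,Y}&\text{if }Z\simeq X\oplus Y,\\
0&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $W=W(X,Y;Z)$, $H=\Aut X\times\Aut Y$ and $B=\{f\in\Hom(X,Y^*)\mid E_f\simeq Z\}$. The group $\Aut Z$ acts on $W$ by $(i,p,f)\mapsto(\gamma i,p\gamma^{-1},f)$, and this commutes with $H$. By (TR3) and the five lemma, its orbits are the fibres of the surjection $W\to B$. Hence the fibre of
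\[
\pi:W/H\longrightarrow B/H
\]
through a triangle $w$ is $\Aut Z/S_w$, where $S_w$ is the group of middle components of the automorphisms $(\gamma_Y,\gamma_Z,\gamma_X)$ of $w$. Note that $S_w$ contains the scalars.

\textbf{Case 1: $Z$ is indecomposable.} By \eqref{aut} the fibres of $\pi$ are homogeneous under $U_Z$, so $F^Z_{XY}=\chi(B/H)$. We have $0\notin B$, and the scalars in $H$ act on $B$ by rescaling. Thus $B/H$ is the quotient of $B/\bbC^*$ by the unipotent group $U_X\times U_Y$, and $F^Z_{XY}=\chi(B/\bbC^*)$. Passing to homotopy classes maps $\{f\in\bbP(X,Y)\mid(E_f)_r\cong Z\}$ onto $B/\bbC^*$, and each fibre is a copy of the vector space of null-homotopic maps. So $\chi(B/\bbC^*)=g^Z_{XY}$.

\textbf{Case 2: $Z=0$.} Here $W$ is the set of isomorphisms $X\to Y^*$. It is empty or a single $H$-orbit.

\textbf{Case 3: $Z=Z_1\oplus Z_2$ with $Z_1,Z_2\ne0$.} First let $w=(i,p,f)$ with $f\neq0$, and let $(\gamma_Y,\gamma_Z,\gamma_X)$ be an automorphism of $w$. As $\End X$ is local, $(\gamma_X-\lambda)^N=0$ for some $\lambda\in\bbC$ and some $N$. Then
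\[
(\gamma_Y^*-\lambda)^Nf=f(\gamma_X-\lambda)^N=0.
\]
So $\gamma_Y-\lambda$ is not invertible, and hence is nilpotent. For $c\ne\lambda$, the five lemma applied to $(\gamma_Y-c,\gamma_Z-c,\gamma_X-c)$ shows that $\gamma_Z-c$ is invertible. Thus every element of $S_w$ has a single eigenvalue. For $c\ne1$ the automorphism $1_{Z_1}\oplus c1_{Z_2}$ has two, so it is not conjugate into $S_w$. These automorphisms therefore define a free $\bbC^*$-action on $\Aut Z/S_w$, and this fibre has $\chi=0$.

Only the fibre over $f=0$ remains, and it exists exactly when $Z\simeq X\oplus Y$. Taking for $w$ the split triangle, we see that $S_w$ is the group of triangular automorphisms of $X\oplus Y$. The quotient of $\Aut Z/S_w$ by $U_Z$ is a point if $X\not\simeq Y$. If $X\simeq Y$, it is $\GL_2$ modulo a Borel subgroup, that is, $\bbP^1$. So $F^Z_{XY}=1+\delta_{X,Y}$.
\end{proof}

\section{The isomorphism of two Lie algebras}

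The assignment $\bd(X)\mapsto\hat X$ is an isomorphism $K_0\to K(\cA)$ \cite[Proposition 2.11]{Fu}. Its inverse defines the linear isomorphism $\varphi_\fh:h_{\hat X}\mapsto\tilde h_{\bd(X)}$ in the statement of Theorem \ref{T3}.

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
By Proposition \ref{constants}, $F^Z_{XY}-F^Z_{YX}$ equals $g^Z_{XY}-g^Z_{YX}$ for indecomposable $Z$, and vanishes for all other $Z$. Hence $\theta*\theta'-\theta'*\theta$ lies in $\tilde\fn$, and $\varphi$ carries the first line of \eqref{bracket} to the first line of \eqref{bracket2}.

The spaces $\Hom_{\Ktwo}(X,Y)$ and $\Hom_{\Ktwo}(X,Y^*)$ are the cohomology groups of the two-periodic complex with terms $\bigoplus_j\Hom_A(X^j,Y^j)$ and $\bigoplus_j\Hom_A(X^j,Y^{j+1})$. Comparing dimensions gives $e(X,Y)=\langle\hat X,\hat Y\rangle$. So $(\bd(X)\mid\bd(Y))=(\hat X,\hat Y)$, and the second lines correspond as well.

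Thus the linear isomorphism $\varphi$ preserves brackets. By Theorem \ref{T1}, $\fg$ is a Lie algebra, and therefore so is $\tilde\fg$.
\end{proof}

\begin{remark}
The structure constants agree before commutators are taken, which is the identity at the centre of \cite[Section 8]{FLX}. For invariant constructible sets $\cO\subset D^\ind_\ue$, $\cO'\subset D^\ind_{\ue'}$ and $Z\in\cI$,
\[
\big(1_{[\cO/G_\ue]}*1_{[\cO'/G_{\ue'}]}\big)(Z)\big|_{t=-1}=(1_\cO*1_{\cO'})(Z),
\]
where the coefficient on the left is given by the same formula as $a(Z)$. Indeed, by the proof of Lemma \ref{gens} the two factors are $c[V]/(q-1)$ and $c'[V']/(q-1)$, with $c,c'\in\bbC_{-1}$ and with $V,V'$ families of indecomposable radical complexes. The term $[V\oplus V']$ in Lemma \ref{product} does not contribute at $Z$. So the left side is $(cc')|_{t=-1}\int_{V\times V'}g^Z_{X_xY_y}$, which is the right side by Lemma \ref{gens} and Proposition \ref{constants}.
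\end{remark}

\section{Examples}\label{examples}

The following two examples explain why the classical limit had to be redefined. They play no part in the proofs above.

\subsection{The original associative limit is zero}\

The form $\cU$ of \cite[Definition 6.1]{FLX} is the $\bbC_{-1}$-subalgebra generated by the elements $b_\alpha$ and $(b_\alpha-1)/(v-1)$, together with the $1_{[\cO/G_\ue]}$ for all invariant constructible sets $\cO$ of radical complexes, decomposable ones included.

Let $C$ be an indecomposable projective module $P$ placed in degree $0$. By Lemma \ref{product}, $\delta_{[C]}*\delta_{[C^*]}$ is the characteristic stack function of the differentials on $(P,P)$ with $d^1=0$. Such a complex is either radical or isomorphic to $K_P^*$. Subtracting the radical part, we find that $\cU$ contains
\[
\delta_{[K_P^*]}=b_{-\hat P}/\Upsilon(\Aut P).
\]
Multiplying by $b_{\hat P}$ and using \eqref{order} gives $(t+1)^{-1}\in\cU$. Hence $\cU/(t+1)\cU=0$ for every $A$.

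\subsection{A commutator with a scalar term}\

Let $A$ be the algebra with three indecomposable projectives, whose radical morphisms are spanned by
\[
\xi:P_1\to P_2,\qquad\eta:P_2\to P_3,\qquad\zeta:P_1\to P_3,\qquad\text{with }\eta\xi=0.
\]
Its quiver is acyclic, so its global dimension is finite. Let $\cU\subset\DHred$ be any $\bbC_{-1}$-subalgebra containing the elements \eqref{generators}. In this subsection $\equiv$ denotes congruence modulo $(t+1)\cU$. We have $b_\alpha\equiv1$. For $Z\in\cI$, the element $u_Z=[Z]/(q-1)$ is a power of $q$ times $\delta_{[Z]}$, so $u_Z\equiv\delta_{[Z]}$.

Write $P_i^j$ for $P_i$ placed in degree $j$, and consider the indecomposable radical complexes
\[
X=\big(P_3^0\xleftarrow{\ \zeta\ }P_1^1\xrightarrow{\ \xi\ }P_2^0\xrightarrow{\ \eta\ }P_3^1\big),\qquad Y=\big(P_1^0\xrightarrow{\ \xi\ }P_2^1\big),\qquad C=P_3^0.
\]
Up to a scalar there is one nonzero chain map $f:X\to Y^*$. It is surjective with kernel $C\oplus C^*$, so $(E_f)_r\cong C\oplus C^*$. Hence $[\bbP(X,Y)]=b_\alpha*[C\oplus C^*]$ for some $\alpha$. By Lemma \ref{product},
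\begin{equation}\label{scalar}
\frac{[C\oplus C^*]}{q-1}=(q-1)\,u_C*u_{C^*}-b_{-\hat P_3}\equiv-1.
\end{equation}

For a chain map $Y\to X^*$, the chain condition forces the components $P_1\to P_1$ and $P_2\to P_2$ to vanish. The components $\mu\zeta:P_1^0\to P_3^1$ and $\nu\eta:P_2^1\to P_3^0$ are arbitrary. The extensions have both terms equal to $P_1\oplus P_2\oplus P_3$. A radical differential on these terms has six coefficients, which form the edges of a hexagon. Let $\cO$ be the set where the four coefficients belonging to $X$ and $Y$ are nonzero and $(\mu,\nu)\ne(0,0)$.

Since $(\rad A)^2=0$, only the diagonal entries of a graded endomorphism affect its commutator with a radical differential. On $\cO$ the nonzero edges form a connected graph, so every endomorphism has equal diagonal entries, and the complexes in $\cO$ are indecomposable. For the same reason $G_\ue$ acts on $\cO$ through its torus $(\bbC^*)^6$, freely modulo scalars. The family $\bbP(Y,X)$ meets each orbit in $\cO$ exactly once. As $\Upsilon(G_\ue)=q^6(q-1)^6$, we get $[\bbP(Y,X)]=q^6(q-1)1_{[\cO/G_\ue]}$. Lemma \ref{product} and \eqref{scalar} now give
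\[
[\delta_{[X]},\delta_{[Y]}]\equiv v^nu_X*u_Y-v^{n'}u_Y*u_X=\frac{[\bbP(X,Y)]-[\bbP(Y,X)]}{q-1}\equiv-1-1_{[\cO/G_\ue]}.
\]
In $\tilde\fg$, on the other hand, Proposition \ref{constants} gives $[1_X,1_Y]=-1_\cO$.

If $\varphi$ were a Lie algebra isomorphism from the span of the elements \eqref{generators} in $\cU/(t+1)\cU$ onto $\tilde\fg$, these two formulas would force $1\equiv0$, and hence $\tilde\fg=0$. This is absurd. So for this algebra no associative form $\cU$ makes Theorem \ref{T3} true, and the scalar term has to be discarded, as it is in Definition \ref{limit}.

\end{document}
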